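\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bbf}[2]{\langle #1,#2\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
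\newcommand{\PP}{\mathbb P}
\newcommand{\oO}{\mathcal O}
\newcommand{\fF}{\mathcal F}
\newcommand{\gG}{\mathcal G}
\newcommand{\sS}{\mathcal S}
\newcommand{\mM}{\mathcal M}
\newcommand{\reg}{\mathrm{reg}}

\title[A sharp Lefschetz theorem for the effective cone]{A sharp Lefschetz theorem for the effective cone on Hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Lefschetz theorem for the effective cone of arbitrary subvarieties of more than half the dimension in a possibly singular Hyperk\"ahler variety. It extends a theorem of Baltes on smooth complete intersections, which assumes that there are no flops in small codimension. For the extended theorem we show that this assumption is optimal in every dimension and codimension, and that the bound on the dimension is optimal too. We also prove a partial converse. In particular, a smooth ample divisor can have a strictly larger effective cone than the ambient Hyperk\"ahler variety.
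\end{abstract}
\maketitle

\section{Introduction}
A smooth complete intersection $Y$ of ample divisors in a smooth complex projective variety $X$ has the same Picard group as $X$ once $\dim Y\ge 3$. The cones of divisors need not agree: see Hassett--Lin--Wang \cite{HLW} for the nef cone and Ottem \cite{Ott} for the effective cone.

For Hyperk\"ahler varieties, Baltes \cite[Theorem 1.1]{Bal} derived a positive result from Verbitsky's vanishing theorem \cite{Ver07}. Consider the condition
\begin{equation*}
(\ast_k)\qquad\text{every birational model of $X$ is isomorphic to $X$ in codimension $k$.}
\end{equation*}
If $\dim X=2n$, if $Y$ is a smooth complete intersection of $c<n$ ample divisors and if $(\ast_{c+1})$ holds, then $\Eff(X)\cong\Eff(Y)$. When $X$ has no flops at all, \cite[Proposition 3.2]{Bal} gives one inclusion for other smooth subvarieties. The abstract of \cite{Bal} announces the case of ample divisors without the condition $(\ast_2)$.

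We show that the smoothness of $X$ and $Y$ and the complete intersection property can all be removed, whereas $(\ast_{c+1})$ and the bound $c<n$ cannot. Throughout, $\Eff$ denotes the closed effective cone. An arbitrary subvariety may have more divisor classes than $X$, so we work with
\begin{equation*}
\Eff_X(Y)=\{D\in N^1(X)\mid D|_Y\text{ is pseudo-effective}\}.
\end{equation*}
For smooth complete intersections of dimension at least $3$ this is $\Eff(Y)$. Background and terminology are collected in Section~\ref{sec:facts}.

Section~\ref{sec:main} contains the Lefschetz theorem. Its first part needs no assumption on flops, and its second part contains the theorem of Baltes.

\begin{theorem}\label{thm:main}
Let $X$ be a $\QQ$-factorial projective primitive symplectic variety of dimension $2n$, for instance a Hyperk\"ahler variety. Let $Y\not\subset\Sing X$ be any subvariety of codimension $c<n$.
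\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y$ is not contained in the augmented base locus of any big divisor, e.g.\ if $Y$ passes through a very general point, then
\begin{equation*}
\Eff(X)=\bigcap_{X'}\Eff_{X'}(Y'),
\end{equation*}
where $X'$ runs through the birational models of $X$ and $Y'$ is the strict transform of $Y$.
\item If $(\ast_{c+1})$ holds, then $\Eff_X(Y)\subset\Eff(X)$. Equality holds if $Y$ lies on no exceptional divisor, or if $Y$ is regularly embedded with nef normal bundle.
\end{enumerate}
\end{theorem}

The proof replaces the vanishing theorem by a comparison of two singular Ricci-flat metrics and the maximum principle on $Y$.

In Section~\ref{sec:converse} we prove a converse at the upper end of the range. It also shows that the bound $c<n$ cannot be improved.

\begin{theorem}\label{thm:converse}
Let $X$ be a Hyperk\"ahler variety of dimension $2n\ge4$ without exceptional divisors, with Picard rank at least $2$ and $b_2(X)\ge5$. Let $Y$ be an integral complete intersection of $c$ ample divisors, where $n-1\le c<2n$. Then $\Eff_X(Y)=\Eff(X)$ if and only if $c=n-1$ and $X$ has no flops.
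\end{theorem}

The condition on $b_2$ holds for all known Hyperk\"ahler varieties. In Section~\ref{sec:BN} we use moduli spaces of twisted sheaves to show that $(\ast_{c+1})$ can never be weakened to $(\ast_c)$ in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
For all $1\le c<n$ there are a Hyperk\"ahler variety $X$ of dimension $2n$, which satisfies $(\ast_c)$ and has no exceptional divisors, and a subvariety $Y$ of codimension $c$ with $\Eff(X)\subsetneq\Eff_X(Y)$.
\end{theorem}

Section~\ref{sec:Hilb} gives explicit counterexamples among complete intersections. We write $H$ also for the class induced by $H$ on the Hilbert scheme, and $2\delta$ for the class of the Hilbert--Chow divisor.

\begin{theorem}\label{thm:Hilb}
Let $S$ be a K3 surface with $\Pic S=\ZZ H$ and $H^2=2n-2>0$, and let $X=S^{[n]}$. Then $\Eff(X)\subsetneq\Eff_X(Y)$ holds
\begin{enumerate}[label=\textup{(\roman*)}]
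\item for every integral complete intersection $Y$ of $n-1$ ample divisors,
\item for some integral complete intersection $Y$ of $c$ ample divisors, whenever $1\le c<n$,
\item for some smooth complete intersection $Y$ of $c$ ample divisors, whenever $\lfloor n/2\rfloor\le c<n$.
\end{enumerate}
For $n=3$ the class $H-s\delta$ is ample exactly for $0<s<\frac45$. A general member $Y$ of a very ample multiple of it satisfies $\Eff(Y)\cong\Eff(X)$ if and only if $s\ge\frac12$.
\end{theorem}

So for a K3 surface of degree $2$, the statement without $(\ast_2)$ fails for \emph{every} smooth ample divisor of $S^{[2]}$. On the same fourfold Anella--H\"oring \cite{AH} found an analogous failure for the Hilbert--Chow divisor. The case $n=3$ shows that in the presence of flops the answer depends on $Y$, and not only on $X$ and $c$.

One case remains open. We do not know whether $(\ast_{c+1})$ is needed for \emph{smooth} complete intersections of codimension $c<\lfloor n/2\rfloor$.

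\section{Facts on symplectic varieties and their models}\label{sec:facts}
We work over $\CC$. Subvarieties are closed, integral and of positive dimension. A class on a subvariety is big or pseudo-effective if its pullback to a resolution is. Hyperk\"ahler varieties are smooth and projective, and $\bbf--$ denotes the Beauville--Bogomolov--Fujiki form.

In this section and the next, $X$ is a $\QQ$-factorial projective primitive symplectic variety of dimension $2n$, see \cite{BL}. Thus $X$ has canonical singularities, $H^1(X,\oO_X)=0$, and $H^0(X_\reg,\Omega^2)=\CC\sigma$ for a symplectic form $\sigma$.

\begin{definition}
A \emph{(birational) model} of $X$ is a normal $\QQ$-factorial projective variety $X'$ with a birational map $X\dashrightarrow X'$ that is an isomorphism in codimension $1$. It is \emph{isomorphic to $X$ in codimension $k$} if this map identifies open subsets whose complements both have codimension greater than $k$. We say that $X$ has \emph{no flops} if all these maps are isomorphisms. A prime divisor is \emph{exceptional} if a birational morphism from some model contracts it.
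\end{definition}

Models are again primitive symplectic, and we identify $N^1(X')$ with $N^1(X)$. The models of a Hyperk\"ahler variety are smooth \cite{Nam}, so they are the ones considered in \cite{Bal}. The next two lemmas are standard consequences of the minimal model program. For smooth $X$ they amount to Boucksom's Zariski decomposition \cite{Bou}.

\begin{lemma}\label{lem:mmp}
For a big $\QQ$-divisor $B$ there are a model $X'$ and a decomposition $B=M+E$ with $M$ semiample on $X'$, with $E$ effective and contracted by the morphism defined by $M$, and with $\vol(B)=M^{2n}$.
\end{lemma}
\begin{proof}
We may take $B$ effective. For small $\varepsilon>0$ the klt pair $(X,\varepsilon B)$ has a good minimal model $(X_1,\varepsilon B_1)$ by \cite[Theorem 1.2]{BCHM}. As $K_X\sim0$, the divisors contracted by $X\dashrightarrow X_1$ have discrepancy $0$ over $X_1$. By \cite[Corollary 1.4.3]{BCHM} there is a morphism $f\colon X'\to X_1$ with $X'$ $\QQ$-factorial that extracts exactly these divisors. Take $M=f^*B_1$.
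\end{proof}

\begin{lemma}\label{lem:dual}
If $D\notin\Eff(X)$, then there are a model $X'$ and an ample class $A'$ on $X'$ with $D\cdot A'^{2n-1}<0$.
\end{lemma}
\begin{proof}
Adding a small ample class, we may assume that $D$ is rational. Let $A$ be an ample divisor on $X$. Since the volume is continuous, there is a rational $t>0$ such that $B=A+tD$ satisfies $0<\vol(B)<A^{2n}$. Apply Lemma~\ref{lem:mmp}. The Khovanskii--Teissier inequality on a common resolution of $X$ and $X'$ gives
\begin{equation*}
A\cdot M^{2n-1}>M^{2n}=B\cdot M^{2n-1}.
\end{equation*}
Hence $D\cdot M^{2n-1}<0$, and we take $A'$ close to $M$.
\end{proof}

We will detect big classes on subvarieties with the following two observations.

\begin{lemma}\label{lem:general}
Let $X$ be smooth and let $Y=Y_1\cap\dots\cap Y_c$ be an integral complete intersection of ample divisors. Choose $k$ such that all $kY_i$ are very ample. If $D$ is big on a very general complete intersection of members of the $|kY_i|$, then $D|_Y$ is big.
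\end{lemma}
\begin{proof}
Subtracting a small ample class and rescaling, we may assume that $D$ is a line bundle. By semicontinuity, $h^0(mD)$ grows like $m^{\dim Y}$ on the scheme $kY_1\cap\dots\cap kY_c$. The structure sheaf of this scheme has a finite filtration whose quotients are line bundles on $Y$. Thus $D|_Y$ is big.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\pi\colon Y\to\PP^n$ be a surjective morphism from a projective variety, and let $D$ be a $\QQ$-divisor such that $D-\pi^*\oO(1)$ is effective. Then $D$ is big if and only if it is big on a component of the geometric generic fibre, or equivalently of a very general fibre.
\end{lemma}
\begin{proof}
If $D$ is big on the fibre, then $D+u\pi^*\oO(1)$ is big for $u\gg0$, and hence so is $(1+u)D$. The converse is clear.
\end{proof}

Our analytic input is the following.

\begin{theorem}[{\cite[Theorem 7.5]{EGZ}, \cite[Theorem A]{GGK}}]\label{thm:metric}
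Every ample $\QQ$-line bundle $A$ on $X$ has a Hermitian metric whose local weights are locally bounded on $X$ and smooth on $X_\reg$, and whose Chern form $\omega_A$ is a Ricci-flat K\"ahler form on $X_\reg$ with $\int_{X_\reg}\omega_A^{2n}=A^{2n}$. Every holomorphic tensor on $X_\reg$ is parallel for $\omega_A$.
\end{theorem}

\section{Effective cone of arbitrary subvarieties}\label{sec:main}
Theorem~\ref{thm:main} rests on one inequality.

\begin{proposition}\label{prop:key}
Let $Y\not\subset\Sing X$ be a subvariety with $\dim Y>n$. Then $D\cdot A^{2n-1}\ge0$ for all $D\in\Eff_X(Y)$ and all ample classes $A$.
\end{proposition}

On a smooth $X$, the eigenvalues of a primitive harmonic $(1,1)$-form come in opposite pairs. This symmetry underlies \cite{Ver07}. We use its multiplicative version, which needs no harmonic theory. For smooth varieties that version is used in dynamics, see e.g.\ \cite{Jang}.

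\begin{lemma}\label{lem:eigen}
Let $A,B$ be ample $\QQ$-divisors and put $\kappa=(B^{2n}/A^{2n})^{1/2n}$. At each point of $X_\reg$ the eigenvalues of $\omega_B$ with respect to $\omega_A$ have the form $\kappa\mu_1^{\pm1},\dots,\kappa\mu_n^{\pm1}$.
\end{lemma}
\begin{proof}
At each point there is an $\omega_A$-unitary coframe in which $\sigma=\sum a_i\,e_{2i-1}\wedge e_{2i}$ with $a_i>0$. The form $\sum a_i^3\,e_{2i-1}\wedge e_{2i}$ is a contraction of $\sigma\otimes\bar\sigma\otimes\sigma$ with the metric. It is therefore parallel, hence holomorphic, hence a constant multiple of $\sigma$. So all the $a_i$ equal one constant.

After rescaling $\omega_A$ and $\omega_B$ by constants, each of them thus has an orthonormal Darboux basis at every point. The two bases differ by some $g\in\mathrm{Sp}(2n,\CC)$. The relative eigenvalues of the rescaled forms are those of $g^*g\in\mathrm{Sp}(2n,\CC)$, and these come in reciprocal pairs. This proves the claim for some constant $\kappa$. Integrating $\omega_B^{2n}=\kappa^{2n}\omega_A^{2n}$ gives its value.
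\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By continuity we may assume that $A$ and $D$ are rational and that $D|_Y$ is big. Let $t>0$ be rational and so small that $B=A+tD$ is ample. Choose a resolution $\tilde Y\to Y$ that is an isomorphism over $Y^\circ=Y_\reg\cap X_\reg$. By bigness, some multiple $m(B-A)$ has a non-zero section $s$ on $\tilde Y$ that vanishes on $\tilde Y\setminus Y^\circ$.

Measure $s$ with the metrics of Theorem~\ref{thm:metric}. Their weights are locally bounded, so $|s|$ tends to $0$ along $\tilde Y\setminus Y^\circ$. Hence $|s|$ attains a positive maximum at some $y\in Y^\circ$. The complex Hessian of $\log|s|^2$ at $y$ is a positive multiple of $\omega_A-\omega_B$, so
\begin{equation*}
\omega_B\ge\omega_A\quad\text{on }T_yY.
\end{equation*}
By Lemma~\ref{lem:eigen} we have $\omega_B\le\kappa\,\omega_A$ on an $n$-dimensional subspace of $T_yX$. This subspace meets $T_yY$ non-trivially because $\dim Y>n$. Thus $\kappa\ge1$, that is, $(A+tD)^{2n}\ge A^{2n}$. Now let $t\to0$.
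\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The map to a model $X'$ is defined by a big divisor, and is an isomorphism outside the augmented base locus of that divisor. So $Y'$ is defined and $Y'\not\subset\Sing X'$. Every big $\QQ$-divisor has an effective representative that does not contain $Y$, and its strict transform does not contain $Y'$. Hence $\Eff(X)\subset\Eff_{X'}(Y')$. Conversely, a class lying in all the cones $\Eff_{X'}(Y')$ is pseudo-effective by Proposition~\ref{prop:key} and Lemma~\ref{lem:dual}.

(ii) Let $X'$ be a model, and let $U$ be a common open subset of $X$ and $X'$ whose complements have codimension at least $c+2$. Then $Y$ meets $U$, and $Y'\setminus U$ has codimension at least $2$ in $Y'$. Suppose that $D$ is rational and $D|_Y$ is big. Sections of multiples of $D$ on $Y\cap U$ extend to the normalization of $Y'$, so $D\in\Eff_{X'}(Y')$. This holds for every $X'$, and as in (i) we get $D\in\Eff(X)$. Passing to limits gives $\Eff_X(Y)\subset\Eff(X)$.

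For the reverse inclusion let $B$ be a big $\QQ$-divisor. If $Y$ lies on no exceptional divisor, then Lemma~\ref{lem:mmp} provides a section of a multiple of $B$ that does not vanish on $Y\cap U$.

Suppose instead that $Y$ is regularly embedded with nef normal bundle $N$; compare \cite[Theorem 6.1]{Lau}. A non-zero section of $mB$ vanishing to order exactly $j\ge0$ along $Y$ induces a non-zero map $\mathrm{Sym}^jN\to\oO_Y(mB)$. On a suitable resolution of $Y$ its image is a line bundle, which is nef as a quotient of a nef bundle. So $B|_Y$ is pseudo-effective.
\end{proof}

\section{Effective cone of complete intersections of large codimension}\label{sec:converse}
In this section $X$ is a Hyperk\"ahler variety of dimension $2n\ge4$ without exceptional divisors. Then $\Eff(X)=\Mov(X)$ is the closure of the positive cone $\Pos(X)\subset N^1(X)$ by \cite{Bou}.

\begin{notation}
Every $\alpha\in\Pos(X)$ is nef on some model \cite{BCHM}. Let $P(\alpha)$ be its pullback from that model to a common resolution of the finitely many models under consideration. Classes on $X$ are pulled back to this resolution without change of notation. We write $\le$ when the difference is effective. By the negativity lemma $P(\alpha)$ is well defined, and
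\begin{equation}\label{eq:super}
P(\alpha)\le\alpha,\qquad P(\alpha)+P(\beta)\le P(\alpha+\beta),
\end{equation}
where the differences are exceptional over $X$. Moreover $P(\alpha)^{2n}=\alpha^{2n}$, since the Fujiki relation is the same on all models.
\end{notation}

We use Siu's inequality $\vol(L_1-L_2)\ge L_1^d-d\,L_1^{d-1}L_2$ for nef classes on a variety of dimension $d$ \cite[Theorem 2.2.15]{Laz04}. Its application in Step~2 below follows \cite{BFJ}.

\begin{proposition}\label{prop:limit}
Let $Y$ be an integral complete intersection of $c\ge n-1$ ample divisors, and let $D\ne0$ lie on the boundary of $\Pos(X)$. If $D|_Y$ is not big, then $c=n-1$, and for every ample class $A$
\begin{equation*}
\lim_{t\to0^+}P(D+tA)^n\cdot A^n=D^n\cdot A^n.
\end{equation*}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:general} we may assume that $Y$ is a very general complete intersection of very ample divisors $A_1,\dots,A_c$. There are only countably many models. So on each of our resolutions, the preimage of $Y$ is irreducible, has class $A_1\cdots A_c$, and is not contained in the exceptional locus. Put $d=\dim Y$, and for $0<t\le1$
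\begin{equation*}
P_t=P(D+tA),\qquad N_t=D+tA-P_t\ge0,\qquad s_i(t)=P_t^i\cdot A^{2n-i}.
\end{equation*}
By \eqref{eq:super} the $s_i$ are non-decreasing in $t$. Let $s_i(0)$ be their limits as $t\to0$. Fix a multiple $A_0$ of $A$ such that $A_0\pm(D+tA)$ is ample for $0\le t\le1$. Then $P_t\le A_0$ and $N_t\le A_0$. In particular, intersection numbers of the $P_t$ with fixed classes from $X$ are bounded. Below, $C$ denotes positive constants independent of $t$.

\emph{Step 1: $d=n+1$, $s_n(0)>0$, and $s_i(0)=0$ for $i>n$.}
The class $P_t-tA\le D$ is not big on $Y$. By Siu's inequality
\begin{equation*}
P_t^d\cdot Y\le d\,t\,P_t^{d-1}\cdot A\cdot Y,
\end{equation*}
and hence $s_d(t)\le Ct\,s_{d-1}(t)$. The sequence $s_i(t)$ is log-concave in $i$, so $s_{i+1}(t)\le Ct\,s_i(t)$ for all $i\ge d-1$. With the Fujiki relation we obtain
\begin{equation*}
C^{-1}t^n\le(D+tA)^{2n}=s_{2n}(t)\le(Ct)^{2n-d+1}s_{d-1}(t).
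\end{equation*}
As $d\le n+1$ and the $s_i$ are bounded, the claims follow.

\emph{Step 2: $P_t^n\cdot N_t\cdot A^{n-1}\to0$ as $t\to0$.}
For $0<\varepsilon<1$, the class $P_t+\varepsilon N_t\le D+tA$ is the difference of the nef classes $(1-\varepsilon)P_t+\varepsilon(D+tA+A_0)$ and $\varepsilon A_0$. Siu's inequality gives
\begin{equation*}
\vol\bigl((D+tA)|_Y\bigr)\ge d\,\varepsilon\,P_t^n\cdot N_t\cdot Y-C\varepsilon^2,
\end{equation*}
with $C$ independent of $\varepsilon$ as well. The left side tends to $0$ with $t$. Letting first $t$ and then $\varepsilon$ tend to $0$, we find $P_t^n\cdot N_t\cdot Y\to0$. Since $N_t$ is effective and the $A_i$ are ample, the claim follows.

\emph{Step 3.}
For $0<t<u\le1$ put $L=P_t+(u-t)A$ and $G=P_u-L=N_t-N_u$. Then $0\le G\le N_t$ by \eqref{eq:super}. Expand
\begin{equation*}
G\cdot L^{2n-1}=\sum_i\binom{2n-1}{i}(u-t)^{2n-1-i}\;G\cdot P_t^i\cdot A^{2n-1-i}.
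\end{equation*}
As $t\to0$, the terms with $i>n$ tend to $0$ by Step~1, and the term $i=n$ does so by Step~2. The terms with $i<n-1$ are $O(u^{n+1})$. For $i=n-1$ we have
\begin{equation*}
G\cdot P_t^{n-1}\cdot A^n\le(P_u-P_t)\cdot P_t^{n-1}\cdot A^n\le s_n(u)-s_n(t).
\end{equation*}
Therefore, as $u\to0$,
\begin{equation*}
\limsup_{t\to0}\,G\cdot L^{2n-1}=o(u^n),\qquad
\lim_{t\to0}L^{2n}=\binom{2n}{n}s_n(0)\,u^n+O(u^{n+1}).
\end{equation*}
The Khovanskii--Teissier inequality for $P_u\cdot L^{2n-1}$ yields
\begin{equation*}
L^{2n}\le P_u^{2n}\le L^{2n}\Bigl(1+\frac{G\cdot L^{2n-1}}{L^{2n}}\Bigr)^{2n}.
\end{equation*}
Finally $P_u^{2n}=(D+uA)^{2n}=\binom{2n}{n}(D^n\cdot A^n)\,u^n+O(u^{n+1})$. Since $s_n(0)>0$, comparing leading terms gives $s_n(0)=D^n\cdot A^n$.
\end{proof}

It remains to see that a flop contradicts this equality for a suitable $D$. We distinguish two cases.

\begin{lemma}\label{lem:cusp}
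Suppose that $X$ has a flop, that $b_2(X)\ge5$, and that $\Pic X$ has rank $2$ and represents zero. Then the equality in Proposition~\ref{prop:limit} fails for some $D$ and $A$.
\end{lemma}
\begin{proof}
The walls between the nef cones of the models are orthogonal to integral classes of bounded negative square \cite{AV}. An isotropic lattice of rank $2$ contains only finitely many such classes. So there is an isotropic class $D$ that is not nef on $X$ but is nef on another model $X'$. Let $M$ span the second ray of $\Nef(X')$. Let $f$ be the birational contraction defined by $M$, and let $Z$ be a component of its exceptional locus, of codimension $k$. Fix an ample divisor $A$ on $X$, and $v\gg0$ such that $A'=A+vD$ is ample on $X'$.

We claim that
\begin{equation}\label{eq:numdim}
D^n\cdot A'^{n-k}\cdot Z>0.
\end{equation}
By \cite[Theorem 1.2]{Wie} and \cite[Lemma 2.9]{Kal}, we have $\dim f(Z)=2n-2k$, and $\sigma|_Z$ is generically a pullback from $f(Z)$. So $M\cdot(\sigma\bar\sigma)^{n-k}$ is represented by a form that vanishes on $Z$. Also $\int_ZA'^k(\sigma\bar\sigma)^{n-k}>0$, because $\sigma^{n-k}$ is non-zero on every subspace of codimension $k$. As $A'$ is a positive combination of $D$ and $M$, we get $\int_ZD^k(\sigma\bar\sigma)^{n-k}>0$.

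By the polarized Fujiki relation, for $x\in H^2(X',\CC)$ the classes $D^k(\sigma\bar\sigma)^{n-k}$ and $D^nA'^{n-k}$ both pair with $x^k$ to a positive constant times $\bbf Dx^k$. The subalgebra generated by $H^2$ satisfies Poincar\'e duality \cite{Ver96}. The two classes are therefore positively proportional, which proves \eqref{eq:numdim}.

Let $W$ be the normalized graph of $X\dashrightarrow X'$, with projections $p,p'$. Put $Q=p'^*D$ and $F=p'^*A-p^*A\ge0$. The curves contracted by $f$ have negative degree on $A$, so they lie in $p'(F)$. Hence the image of some component $F_0$ of $F$ contains $Z$. By \eqref{eq:numdim} the nef class $Q|_{F_0}$ has numerical dimension at least $n$. Since $Q^{n+1}\equiv0$ and $p^*A+p'^*A'$ is ample,
\begin{equation*}
D^n\cdot A^n-Q^n\cdot(p^*A)^n=\sum_{i=0}^{n-1}Q^n\cdot F\cdot(p'^*A')^i\cdot(p^*A)^{n-1-i}>0.
\end{equation*}
But $D+tA$ is nef on $X'$ for small $t$, so the limit in Proposition~\ref{prop:limit} is $Q^n\cdot(p^*A)^n$.
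\end{proof}

\begin{lemma}\label{lem:recurrent}
Suppose that $X$ has a flop, and that $\Pic X$ has rank at least $3$ or does not represent zero. Then the equality in Proposition~\ref{prop:limit} fails for some $D$ and $A$.
\end{lemma}
\begin{proof}
For $\alpha,\beta\in\Pos(X)$ put
\begin{equation*}
R(\alpha,\beta)=\frac{(P(\alpha)+P(\beta))^{2n}}{(\alpha+\beta)^{2n}}\le1.
\end{equation*}
This function is invariant under $\Bir(X)$. Suppose that $\alpha$ and $\beta$ are ample on two different models. Then $R$ is continuous near $(\alpha,\beta)$, and we claim that $R(\alpha,\beta)<1$.

Subtracting a non-zero effective divisor from a nef and big one lowers the volume \cite[Theorem A]{FKL}. So $R(\alpha,\beta)=1$ would force $P(\alpha)+P(\beta)=P(\alpha+\beta)$. A curve contracted to a point on the model of $\alpha+\beta$ would then be contracted on the models of $\alpha$ and of $\beta$ as well. The first model would thus map to the other two by morphisms. Birational morphisms between Hyperk\"ahler varieties are isomorphisms, so this is a contradiction.

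As there are no exceptional divisors, the image of $\Bir(X)$ has finite index in the orthogonal group of $\Pic X$ \cite[Theorem 6.18 and Lemma 6.23]{Mar11}. Our assumption on $\Pic X$ implies that this group acts with finite covolume on the hyperbolic space $\{\alpha\in\Pos(X)\mid\bbf\alpha\alpha=1\}$. By Poincar\'e recurrence, almost every unit tangent vector is recurrent for the geodesic flow on the quotient. So there is a recurrent geodesic ray $\gamma$ such that $A=\gamma(0)$ is ample on $X$ and some $\gamma(\ell)$ is ample on a different model. It follows that
\begin{equation}\label{eq:gap}
\liminf_{\tau\to\infty}R\bigl(\gamma(\tau),\gamma(\tau+\ell)\bigr)<1.
\end{equation}

Let $D$ represent the endpoint of $\gamma$, and write $\gamma(\tau)+\gamma(\tau+\ell)=aD+bA$. Then $b/a\to0$ as $\tau\to\infty$. For small $t>0$, \eqref{eq:super} gives
\begin{equation*}
P(\gamma(\tau))+P(\gamma(\tau+\ell))\ge aP(D+tA)+(b-at)A.
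\end{equation*}
If the equality in Proposition~\ref{prop:limit} held, the numerator of $R$ would be at least $\binom{2n}{n}a^nb^n\,D^n\cdot A^n$. The denominator is this number times $1+O(b/a)$. This contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $c=n-1$ and there are no flops, apply Theorem~\ref{thm:main}(ii). Conversely, if $\Eff_X(Y)=\Eff(X)$, then no class on the boundary of $\Pos(X)$ is big on $Y$. Proposition~\ref{prop:limit} gives $c=n-1$, and Lemmas~\ref{lem:cusp} and~\ref{lem:recurrent} exclude flops.
\end{proof}

\section{Effective cones of Brill--Noether subvarieties}\label{sec:BN}
Fix $1\le c<n$. To prove Theorem~\ref{thm:sharp} we use the reflection in a spherical bundle, studied by Yoshioka \cite{Yos99} and Markman \cite{Mar01}. We twist by a Brauer class of large order, which removes all other flops.

\begin{construction}
Let $S$ be a K3 surface with $\Pic S=\ZZ H$ and $H^2=2n-2$. We may write $H=e_1+(n-1)f_1$, where $e_1,f_1$ and $e_2,f_2$ are standard bases of two orthogonal hyperbolic planes in $H^2(S,\ZZ)$. Put $\beta=cf_1+e_2-f_2$, and twist $S$ by the $B$-field $\beta/r$ for a large integer $r$, see \cite{HS}. The algebraic Mukai lattice consists of the integral vectors $(x,y,z)$ with $y-x\beta/r\in\QQ H$. It has the basis
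\begin{equation*}
v=(0,H,0),\qquad s=(r,\beta,0),\qquad f=(0,0,1),
\end{equation*}
with
\begin{equation*}
v^2=2n-2,\quad s^2=-2,\quad\bbf vs=c,\quad\bbf sf=-r,\quad\bbf vf=f^2=0.
\end{equation*}
Up to a positive factor and an additive constant, the slope of $av+bs+ef$ is $a/b$.

Write $\mM(w)$ for the moduli space of stable twisted sheaves with vector $w$. When non-empty it has dimension $w^2+2$. By \cite{Yos06}, see also \cite{BM}, there is a stable rigid twisted vector bundle $\sS$ with vector $s$, and
\begin{equation*}
X'=\mM(v),\qquad X=\mM(v+cs)
\end{equation*}
are Hyperk\"ahler varieties of $K3^{[n]}$-type. The points of $X'$ are the twisted torsion-free sheaves of rank one on the curves in $|H|$, which are all integral. Let $\pi\colon X'\to|H|=\PP^n$ be the support map, and put
\begin{equation*}
D=\pi^*\oO(1),\qquad Z=\{\fF\in X'\mid\Hom(\sS,\fF)\ne0\}.
\end{equation*}
\end{construction}

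\begin{lemma}\label{lem:walls}
For $r\gg0$ the variety $X'$ has no exceptional divisors and at most two models.
\end{lemma}
\begin{proof}
By \cite[Theorems 1.2, 12.1 and 12.3]{BM}, the walls in the positive cone of $\Pic X'=v^\perp$ are orthogonal to vectors $w$ with $w^2\ge-2$ and $0\le\bbf wv\le n-1$. The divisorial walls come from those with $(w^2,\bbf wv)$ equal to $(-2,0)$, $(0,1)$ or $(0,2)$. Put $\Delta_0=c^2+4(n-1)$. For $w=av+bs+ef$ we compute
\begin{equation*}
\Delta(w):=\bbf wv^2-v^2w^2=b\bigl(b\Delta_0+4(n-1)er\bigr).
\end{equation*}
If $w$ defines a wall, then $0<\Delta(w)\le(n-1)(n+3)$. Both factors on the right are then bounded independently of $r$, so $e=0$ for large $r$. The only possible wall is thus $s^\perp$. It is not divisorial, because $\Delta(w)=b^2\Delta_0$ exceeds $4(n-1)$, $1$ and $4$.
\end{proof}

The next lemma is the twisted form of results in \cite{Yos99,Mar01}, and we follow their arguments.

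\begin{lemma}\label{lem:flop}
There is an open immersion $\phi\colon X'\setminus Z\to X$. Both $Z$ and the complement of the image have codimension at least $c+1$, and $\phi$ does not extend to any point of $Z$.
\end{lemma}
\begin{proof}
For $\fF\in X'$ and $0\ne V\subset\Ext^1(\fF,\sS)$ consider the extension
\begin{equation*}
0\to V^\vee\otimes\sS\to\gG_V\to\fF\to0.
\end{equation*}
We first show that $\gG_V$ is $\mu$-stable. A non-zero torsion subsheaf $T$ of $\gG_V$ would inject into $\fF$ with finite cokernel. Since $\Ext^1(\fF/T,\sS)=0$, the extension would split. So $\gG_V$ is torsion-free. If it is not $\mu$-stable, it has a $\mu$-stable quotient $\mathcal Q$ of slope $a/b\le1/\dim V$ with $b<\dim V$, whence $a\le0$. The map $V^\vee\otimes\sS\to\mathcal Q$ is non-zero. This forces $\mathcal Q\cong\sS$, as $\sS$ is locally free and $\mu$-stable of slope $0$. The map is then given by a non-zero element of $V$ whose extension splits, which is absurd.

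Let $Z_j\subset X'$ be the locus where $\dim\Hom(\sS,\fF)=j$. There $\dim\Ext^1(\fF,\sS)=c+j$, since $\chi(\sS,\fF)=-c$. For $V=\Ext^1(\fF,\sS)$ the sheaf $\gG_V$ lies in $\mM(v+(c+j)s)$, which has dimension $2n-2j(c+j)$. Moreover $\dim\Hom(\sS,\gG_V)=c+2j$, and $\fF$ is determined by $\gG_V$ and a $(c+j)$-dimensional subspace of this space. Hence
\begin{equation*}
\dim Z_j\le2n-j(c+j),
\end{equation*}
and $Z$ has codimension at least $c+1$. For $j=0$ we obtain an injective morphism $\phi$ between smooth varieties of the same dimension, that is, an open immersion. As $X$ and $X'$ have the same Betti numbers, the two complements have the same virtual Poincar\'e polynomial, and hence the same dimension.

Let $\Gamma$ be the space of pairs $(\fF,V)$ with $\dim V=c$. \'Etale locally on $X'$, the spaces $\Ext^1(\fF,\sS)$ are the kernels of a map of vector bundles whose ranks differ by $c$. So $\Gamma$ is the zero locus of a section of a vector bundle on a Grassmann bundle, and each of its components has dimension at least $2n$. The part of $\Gamma$ over $Z_j$ has dimension at most $2n-j^2$. Thus $\Gamma$ is irreducible. If $\phi$ extended to some $\fF\in Z$, the morphism $\Gamma\to X$, $(\fF,V)\mapsto\gG_V$, would be constant on the Grassmannian over $\fF$. On a line in this Grassmannian, the family $\gG_V$ would then have the form $\gG\boxtimes\oO(m)$. Restricting to a point of $S$ outside the support of $\fF$ gives $m>0$. The surjection onto $\fF\boxtimes\oO$ gives $m\le0$, a contradiction.
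\end{proof}

Let $K$ be an algebraic closure of the function field of $|H|$, and let $C$ be the generic curve over $K$. The Brauer class is trivial on $C$. Choosing $\fF_0$ in the geometric generic fibre of $\pi$ identifies this fibre with the $n$-dimensional Jacobian $J$ of $C$. The bundle $E=\mathcal Hom(\sS,\fF_0)$ on $C$ has rank $r$ and $\chi(E)=-c$, and
\begin{equation*}
Z_K=\{\xi\in J\mid H^0(E\otimes\xi)\ne0\}
\end{equation*}
has codimension at least $c+1$ in $J$.

\begin{lemma}\label{lem:Hecke}
There are a subvariety $W\subset J$ of codimension $c$, a projective birational morphism $Q\to W$, and an ample effective divisor on $Q$ that maps into $Z_K$. In particular $Z\neq\emptyset$.
\end{lemma}
\begin{proof}
We use the method of Fulton--Lazarsfeld \cite{FL}. Choose a bundle $E^+\supset E$ with $E^+/E\cong K(x)$ for a point $x\in C$. Let $T$ be a reduced divisor of large degree that avoids $x$, and let $\mathcal P$ be the Poincar\'e bundle normalized at $x$. Put $\mathcal E=\mathrm{pr}_{J*}(E^+(T)\otimes\mathcal P)$. Embedding $E^+(T)$ into a sum of line bundles of large degree exhibits $\mathcal E$ as a subbundle of a sum of Picard bundles. The duals of Picard bundles are ample \cite{FL}. So $\oO(1)$ is ample on the bundle $\PP$ of lines in $\mathcal E$, which has dimension $n-c+r\deg T$.

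Evaluation along $T$ shows that
\begin{equation*}
Q^+=\{(\xi,[\varphi])\mid0\ne\varphi\in H^0(E^+\otimes\xi)\}\subset\PP
\end{equation*}
is the common zero locus of $r\deg T$ sections of line bundles numerically equivalent to $\oO(1)$. Hence $Q^+\ne\emptyset$. Its image in $J$ is a degeneracy locus of expected codimension $c$, so it contains a subvariety $W$ of codimension exactly $c$. For dimension reasons $W\not\subset Z_K$.

Outside $Z_K$ we have $h^0(E^+\otimes\xi)\le1$. So there is a subvariety $Q\subset Q^+$ that maps birationally onto $W$. The composition $\oO(-1)\to\mathcal E\to(E^+/E)\otimes\oO\cong\oO$ is a section of $\oO(1)$. It vanishes at $(\xi,[\varphi])\in Q$ only if $\varphi\in H^0(E\otimes\xi)$. Its zero divisor on $Q$ is the divisor we want.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By the three lemmas, $X$ and $X'$ are the only two models, there are no exceptional divisors, and $(\ast_c)$ holds. Let $Y'\subset X'$ be the closure of the image of $W$. It has codimension $c$, so it is not contained in $Z$. Let $Y\subset X$ be its strict transform. Every big $\QQ$-divisor is semiample on $X$ or on $X'$ by Lemma~\ref{lem:mmp}. Thus $\Eff(X)\subset\Eff_X(Y)$.

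Take a common resolution with projections $p$ to $X$ and $p'$ to $X'$, which is an isomorphism over $X'\setminus Z$. Let $A$ and $A'$ be very ample on $X$ and $X'$. The Picard rank is $2$ and $A'$ lies between $D$ and $A$, so $D=\lambda A'-\mu A$ with $\lambda,\mu>0$. Hence
\begin{equation*}
N:=p^*D-p'^*D=\lambda(p^*A'-p'^*A')+\mu(p'^*A-p^*A)
\end{equation*}
is a sum of two effective exceptional divisors. The second is supported on the whole preimage of the base locus of $|A|$ on $X'$. By Lemma~\ref{lem:flop} this base locus is $Z$.

Let $\tilde Y$ be the strict transform of $Y$. The divisor $N|_{\tilde Y}$ is effective. By Lemma~\ref{lem:Hecke} it is big on a component of the geometric generic fibre of $\tilde Y\to|H|$. Lemma~\ref{lem:fibre} shows that $p^*D=p'^*\pi^*\oO(1)+N$ is big on $\tilde Y$. As $D$ lies on the boundary of $\Eff(X)$, the inclusion of cones is strict.
\end{proof}

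\section{Computation on Hilbert schemes of points}\label{sec:Hilb}
Let $S$ and $X=S^{[n]}$ be as in Theorem~\ref{thm:Hilb}, and put $D=H-\delta$. Let $U\subset X$ be the open set of subschemes that lie on a unique curve of $|H|=\PP^n$. The resulting morphism $\pi\colon U\to|H|$ satisfies $\pi^*\oO(1)=D|_U$.

Every $C\in|H|$ is integral, so $C^{[n]}$ is irreducible of dimension $n$ \cite{AIK}. The variety of pairs $\xi\subset C$ is therefore irreducible of dimension $2n$. Its fibres over $X\setminus U$ have positive dimension, so $X\setminus U$ has codimension at least $2$. Thus $D$ is movable and isotropic. It follows that $\Mov(X)$ is spanned by $H$ and $D$, and $\Eff(X)$ by $\delta$ and $D$.

Let $Y$ be an integral complete intersection of $c<n$ ample divisors. The last paragraph of the proof of Theorem~\ref{thm:main} gives $\Eff(X)\subset\Eff_X(Y)$. By Proposition~\ref{prop:key} and the Fujiki relation, $\bbf-H\ge0$ on $\Eff_X(Y)$, so $\delta|_Y$ is not big. Consequently
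\begin{equation}\label{eq:criterion}
\Eff(X)\subsetneq\Eff_X(Y)\iff D|_Y\text{ is big}.
\end{equation}
If $Y$ dominates $|H|$, we can test this on the closure of a very general fibre of $\pi|_Y$, by applying Lemma~\ref{lem:fibre} to a resolution of $\pi|_Y$.

For smooth $C\in|H|$, which has genus $n$, the closure of the fibre of $\pi$ is $C^{(n)}$. Let $x$ be the class of $C^{(n-1)}+p$, and $\theta$ the pullback of the theta divisor. Then $H$ restricts to $(2n-2)x$. The class $D$ restricts to that of the divisor $F$ of special divisors, which is $\theta-x$, see \cite[Chapter VII]{ACGH}.

\begin{lemma}\label{lem:sym}
Let $1\le d\le n-1$, and let $T$ be an effective divisor of degree $n-d$ on $C$. Then $D$ is big on $C^{(d)}+T$. If $d\le\lceil n/2\rceil$, then it is also nef there.
\end{lemma}
\begin{proof}
The numerical class induced on $C^{(d)}$ does not depend on $T$. Taking the residual in $|K_C|$ identifies the complement of $F$ in $C^{(n-1)}+p$ with an open subset of the affine variety $(C\setminus p)^{(n-1)}$. An effective divisor with quasi-affine complement is big. This settles $d=n-1$. The case of smaller $d$ follows, since the subvarieties $C^{(d)}+T$ with $p\in T$ cover $C^{(n-1)}+p$.

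By \cite{Laz86} the curve $C$ has no $g^1_d$ for $d\le\lceil n/2\rceil$. So every $\xi\in C^{(d)}$ satisfies $h^0(K_C-\xi)=n-d$, and $\xi+T\notin F$ for general $T$. Thus the class has an effective representative avoiding any given point, and is nef.
\end{proof}

\subsection*{Complete intersections with a larger cone}
\begin{proof}[Proof of Theorem~\ref{thm:Hilb}, \textup{(i)--(iii)}]
(i) By Lemma~\ref{lem:general} we may assume that $Y$ is a very general complete intersection of very ample divisors. Then $Y\cap C^{(n)}$ is an irreducible curve on which the effective divisor $F$ has positive degree. Now apply \eqref{eq:criterion}.

(ii) Let $\mathcal C\subset S\times|H|$ be the universal curve, and let $\Gamma\subset\mathcal C$ be a general member of $|aH\boxtimes\oO(e)|$ with $a,e>0$. The universal subscheme over $U$ maps to $\mathcal C$. The norm of the equation of $\Gamma$ defines a divisor on $U$, whose closure $Y$ has class $aH+neD$. Every ample divisor has a multiple of this form, so we may take $Y$ ample.

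Since $\Gamma$ is irreducible, it contains a curve $C$ only for a subset of $|H|$ of codimension at least $2$. The fibres of $\pi$ are irreducible of dimension $n$, so every component of $Y$ dominates $|H|$. On a general fibre, $Y$ cuts out the reduced divisor
\begin{equation*}
\sum_{p\in\Gamma\cap C}\bigl(C^{(n-1)}+p\bigr),
\end{equation*}
and monodromy permutes its components transitively. So $Y$ is a prime divisor, and $D|_Y$ is big by Lemma~\ref{lem:sym}. Cutting with general very ample divisors keeps $Y$ integral and $D|_Y$ big. This gives every $c$.

(iii) By the same cutting argument we may assume that $c=\lfloor n/2\rfloor$. Put $d=n-c$. Fix a very ample divisor $A$ on $X$ and a smooth curve $C\in|H|$. We show that for $k\gg0$, the class $D$ is big on a very general complete intersection $Y$ of $c$ members of the very ample system $|kH+A|$.

Specialize these members to $B_i+A_i$. Here $A_i\in|A|$ is very general, and $B_i$ consists of the subschemes that meet a very general curve $\Gamma_i\in|kH|$ on $S$. Their intersection with $C^{(n)}$ is a reduced scheme $Y_0$ of pure dimension $d$. Its components are
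\begin{equation*}
\Bigl(C^{(n-|I|)}+\sum_{i\in I}p_i\Bigr)\cap\bigcap_{i\notin I}A_i,\qquad I\subset\{1,\dots,c\},\quad p_i\in\Gamma_i\cap C.
\end{equation*}
There are $(2n-2)^ck^c$ components with $|I|=c$. On them $D$ is nef and big by Lemma~\ref{lem:sym}. There are $O(k^{c-1})$ other components. Each of these is a very general member of one of finitely many families that do not depend on $k$. So $h^1(mD)$ on them is bounded by a multiple of $m^d$, uniformly in $k$. Up to $O(m^{d-1})$, the cohomology of $mD$ on $Y_0$ is the sum of the contributions of the components. Hence there are constants $\varepsilon_1,\varepsilon_2>0$, independent of $k$, with
\begin{equation*}
h^0(Y_0,mD)-h^1(Y_0,mD)\ge(\varepsilon_1k^c-\varepsilon_2k^{c-1})\,m^d+O(m^{d-1}).
\end{equation*}
The function $h^0-h^1$ is lower semicontinuous in flat families. So for $k\gg0$, the class $D$ is big on $Y\cap C^{(n)}$ for very general $Y$ and $C$. We conclude by \eqref{eq:criterion}.
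\end{proof}

\subsection*{The case $n=3$}
\begin{proof}[End of the proof of Theorem~\ref{thm:Hilb}]
Here $X=\mM(v)$ with $v=(1,0,-2)$. By \cite[Theorem 12.1]{BM}, a wall comes from a vector $w=(a,bH,e)$ for which $y=2a+e$ satisfies
\begin{equation*}
y^2-16b^2=\bbf wv^2-4w^2\in\{1,4,8,9,12\}.
\end{equation*}
It lies at $|s|=4|b/y|$. The only solution with $b\ne0$ has $|b|=1$ and $|y|=5$, and it is realized by $w=(-1,H,-3)$. This gives the ample cone.

The class $H-s\delta=(1-s)H+sD$ restricts to $(4-5s)x+s\theta$ on $C^{(3)}$. The divisor $F$ is a $\PP^1$-bundle over $C$. For general $Y\in|k(H-s\delta)|$ and general $C$, Bertini's theorem shows that $F\cap Y$ is an integral curve on the smooth surface $Y\cap C^{(3)}$. Such a curve is big if and only if its self-intersection is positive. From $x^3=1$, $x^2\theta=3$ and $x\theta^2=\theta^3=6$, this self-intersection is
\begin{equation*}
k\,(\theta-x)^2\cdot\bigl((4-5s)x+s\theta\bigr)=k(4-8s).
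\end{equation*}
By \eqref{eq:criterion}, the cones agree exactly when $s\ge\frac12$.
\end{proof}

For $s\ge\frac12$ the proof of (ii) shows that a suitable linear system contains both smooth members for which the cones agree and integral members for which they do not. Our last example shows that exceptional divisors have to be excluded in Theorem~\ref{thm:converse}.

\begin{example}
Let $X=S^{[2]}$, where now $\Pic S=\ZZ H$ and $H^2=10$. By \cite[Section 13]{BM}, the class $M=H-2\delta$ defines a flop $X\dashrightarrow X'$. The second ray $M'=9H-20\delta$ of $\Nef(X')$ contracts a prime divisor $E$, and $\Eff(X)$ is spanned by $\delta$ and $E$.

Take a common resolution with projections $p,p'$ that is an isomorphism away from the flopping loci, and let $\tilde E$ be the strict transform of $E$. Consider the linear form
\begin{equation*}
\lambda(A)=p^*E\cdot p'^*M'\cdot p^*A\cdot\tilde E.
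\end{equation*}
The class $M$ is trivial on the flopping loci. So $\lambda(M)$ equals the intersection number $E^2\cdot M'\cdot M=\bbf EE\bbf M{M'}<0$ on $X'$. Let $A$ be ample and so close to $M$ that $\lambda(A)<0$, and let $Y$ be a general member of a very ample multiple of $A$. Then $G=E\cap Y$ is a prime divisor on $Y$ such that $G|_G$ is not pseudo-effective. Hence $E|_Y$ is not big. By Proposition~\ref{prop:key}, neither is $\delta|_Y$. So $\Eff(Y)\cong\Eff(X)$, although $X$ has a flop.
\end{example}

\begin{question*}
Let $X$ be a Hyperk\"ahler variety of dimension $2n\ge8$. Can a smooth ample divisor $Y\subset X$ have a strictly larger effective cone than $X$?
\end{question*}

\end{document}
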